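\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\slk}{\operatorname{sl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ltop}{\lambda_{\mathrm{top}}}

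\title{On transverse homology and the self-linking number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the transverse homology of a transverse knot in standard contact $\R^3$ determines its self-linking number. Only the abelianized degree zero part is needed, and only to first order around the topological specialization $U=1$. We also extract from knot contact homology an upper bound for the self-linking number and a lower bound for the braid index. Both results come from constructing, for every knot, augmentations which are isolated once two of the three coefficients are fixed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Transverse homology}

The aim of this paper is to work out what knot contact homology knows about the self-linking number. Knot contact homology \cite{Ng-framed,EENS-kch} assigns to an oriented knot in $\R^3$ a differential graded algebra over $\Z[\lambda^{\pm1},\mu^{\pm1},U^{\pm1}]$, whose differential counts holomorphic disks with boundary on the conormal torus. When the knot $K$ is transverse to the standard contact structure, Ekholm, Etnyre, Ng and Sullivan \cite{EENS-filt} observed that the contact planes give rise to holomorphic hypersurfaces which miss the boundary condition. Positivity of intersections then allows the algebra to be defined without inverting $U$. The result is \emph{transverse homology}, which Ng \cite{Ng-transverse} has used to distinguish many transverse knots with the same classical invariants.

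We will need only a small part of this structure. Write $\cH(K)$ for the abelianization of transverse homology in degree zero, with the second filtration variable $V$ set to $1$. This is a finitely generated commutative algebra over $\Z[\lambda^{\pm1},\mu^{\pm1},U]$. It is related to the topological theory by inverting $U$ and passing to the coordinate
\begin{equation}\label{eq:shear}
 \ltop=\lambda\,U^{(\slk(K)+1)/2}.
\end{equation}
Thus the self-linking number enters as a shear of the ground ring. This alone doesn't make it visible, since such a shear could conceivably carry the algebra of one knot to itself, or to the algebra of another knot. Our main result says that this never happens.

\begin{thm}\label{thm:main}
 Let $K$ and $K'$ be transverse knots in $(\R^3,\xi_{std})$, not necessarily smoothly isotopic. If
 \[
  \cH(K)/(U-1)^2\cong\cH(K')/(U-1)^2
 \]
 as algebras over $\Z[\lambda^{\pm1},\mu^{\pm1},U]$, then $\slk(K)=\slk(K')$. In particular, transverse homology determines the self-linking number.
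\end{thm}

The precise version, Theorem \ref{thm:formula}, gives a formula for $\slk(K)$. The exponent $2$ can't be lowered, because $\cH(K)/(U-1)$ depends only on the smooth knot type.

One can also ask whether the topological theory constrains the self-linking number, as the HOMFLY-PT polynomial does through the Morton--Franks--Williams inequality \cite{Morton,FW}. It does. An approximate version of Theorem \ref{thm:bound} is the following.

\begin{thm}\label{thm:bound-intro}
 The degree zero knot contact homology of an oriented knot determines a finite nonempty set of power series $1+\sum_{k\ge1}f_k(U)\ltop^{-k}$, in which every $f_k$ is a nonzero Laurent polynomial. If the knot is the closure of a braid with $n$ strands and writhe $w$, then one of these series satisfies
 \[
  k\,\frac{w-n+1}2\le\ord_Uf_k\le\deg_Uf_k\le k\,\frac{w+n+1}2\qquad\text{for all }k.
 \]
\end{thm}

Since $\slk=w-n$, this bounds the self-linking number from above and the braid index from below. For the unknot it recovers Bennequin's inequality $\slk\le-1$ \cite{Bennequin}.

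The difficulty in both theorems is that $\cH(K)$ is presented by a heavily overdetermined system of equations. We need solutions which exist for every knot, and we need them to be isolated, so that an arbitrary isomorphism can only move them within a finite set. The main tool is Lemma \ref{lem:commuting}. It says that after one splits $\mu$ into $n$ independent variables, a commutation relation between two matrices forces half of the equations and makes the new variables equal again. This turns the existence problem into a dimension count in one case and a contraction mapping in the other.

\subsection{Discussion}

\subsubsection{The augmentation polynomial} Ng \cite{Ng-transverse,Ng-survey} defines the three-variable augmentation polynomial using the image of $\Spec\cH(K)$ in $(\lambda,\mu,U)$-space, under the conjecture that this image has codimension one. He also records a symmetry of this polynomial, which we prove at the level of algebras in Lemma \ref{lem:symmetry}. For knots where the polynomial exists and involves $\lambda$, that symmetry is enough to pin down the shear \eqref{eq:shear}. Our argument needs no hypothesis on the image.

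\subsubsection{The Alexander polynomial} The augmentations used for Theorem \ref{thm:main} deform the curve $\lambda=U=1$ coming from abelian representations of the knot group. Ng \cite{Ng-framed} related the linearization along this curve to the Alexander module. Aganagic, Ekholm, Ng and Vafa \cite{AENV} proposed that the slope of the augmentation variety there computes the Alexander polynomial, and Diogo and Ekholm \cite{DE} established such a formula by counting holomorphic annuli. Section \ref{ch:abelian} overlaps with their work, and the appearance of the Alexander polynomial in Proposition \ref{prop:slope} is due to these authors. We give direct matrix proofs, because we need statements about the scheme $\Spec\cH(K)$ itself and because the transverse normalization shows exactly where the self-linking number sits.

\subsubsection{The HOMFLY-PT polynomial} Conjectures of Aganagic--Vafa \cite{AV} and Ng \cite{Ng-survey} relate the augmentation variety near infinity to HOMFLY-PT polynomials. In that light Theorem \ref{thm:bound-intro} should be a classical limit of the Morton--Franks--Williams inequality. We neither use nor prove those conjectures, and we don't claim that our bound is ever stronger than the ones coming from HOMFLY-PT polynomials.

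\subsection{Outline of the paper}

Section \ref{ch:setup} recalls the definition of $\cH(K)$, rewrites it in a convenient gauge, and proves the symmetry and the commutation lemma. In Section \ref{ch:abelian} we show that the abelian augmentations lie on a smooth branch, and we compute its slope. Section \ref{ch:sl} proves the two theorems.

\section{Algebraic setup}\label{ch:setup}

Throughout, $B$ is a word in the generators $\sigma_1^{\pm1},\dotsc,\sigma_{n-1}^{\pm1}$ of the braid group, with writhe $w$. Except in Section \ref{sec:pairs} and Lemma \ref{lem:cocycle}, we assume that its closure is a knot $K$, so that the underlying permutation is an $n$-cycle. Every transverse knot arises this way, and $\slk(K)=w-n$ \cite{Bennequin}. All rings are commutative, and $t$ in a superscript denotes transpose.

\subsection{Triangular pairs}\label{sec:pairs}

\begin{defn}
 A \textbf{triangular pair} over a ring is a pair $(S,T)$ of $n\times n$ matrices, where $S$ is upper triangular with $1$'s on the diagonal, and $T$ is lower triangular with invertible diagonal entries $\mu_1,\dotsc,\mu_n$. Given also an element $U$ of the ring, we write
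 \[
  A=S-T,\qquad\hat A=US-T.
 \]
\end{defn}

The matrix $A$ determines the pair, and we'll often use it to refer to the pair. Braids act on triangular pairs by a version of the usual mutation of Stokes matrices. For the letter $\sigma_k$, set $x=A_{k,k+1}$ and $y=A_{k+1,k}$, and let $L$ and $R$ be the identity outside the rows and columns $k,k+1$, where they are given by
\begin{equation}\label{eq:LR}
 L=\begin{pmatrix}y&\mu_k\\1&0\end{pmatrix},\qquad
 R=\begin{pmatrix}-x/\mu_k&1\\1/\mu_k&0\end{pmatrix}.
\end{equation}
On this block we have
\[
 L\begin{pmatrix}1&x\\0&1\end{pmatrix}R=\begin{pmatrix}1&y\\0&1\end{pmatrix},\qquad
 L\begin{pmatrix}\mu_k&0\\-y&\mu_{k+1}\end{pmatrix}R=\begin{pmatrix}\mu_{k+1}&0\\-x&\mu_k\end{pmatrix}.
\]
Hence $(LSR,LTR)$ is again a triangular pair. The matrices $L$ and $R$ can be read off from the new pair, so the operation is invertible. To $\sigma_k^{-1}$ we assign the inverse operation, with the inverse matrices. Applying the letters of $B$ from left to right gives
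\[
 (S,T)\longmapsto(PSQ,PTQ),\qquad P=L_m\dotsm L_1,\quad Q=R_1\dotsm R_m,
\]
where $L_j$ and $R_j$ are computed from the pair produced by the first $j-1$ letters. The entries of $P^{\pm1}$ and $Q^{\pm1}$ are integer polynomials in the entries of $A$ and the $\mu_i^{-1}$. The diagonal of $PTQ$ is that of $T$, permuted by $B$.

For an invertible diagonal matrix $g$, let $g^B$ be the result of permuting its entries in the same way. It is immediate from \eqref{eq:LR} for one letter, and follows by induction for any word, that
\begin{equation}\label{eq:equivariance}
 P(gAg^{-1})=g^BP(A)g^{-1},\qquad Q(gAg^{-1})=g\,Q(A)(g^B)^{-1}.
\end{equation}

\subsection{The augmentation scheme}

For an invertible diagonal matrix $D$, consider the equations
\begin{equation}\label{eq:main}
 \hat A=DPA,\qquad A=\hat AQD^{-1}.
\end{equation}

\begin{lemma}\label{lem:gauge}
 If $\det D=\det D'$, then conjugation by a diagonal matrix identifies the solutions of \eqref{eq:main} for $D$ with those for $D'$. The entries of this diagonal matrix can be taken to be Laurent monomials in the entries of $D'D^{-1}$.
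\end{lemma}
\begin{proof}
 By \eqref{eq:equivariance}, conjugation by $g$ replaces $D$ with $gD(g^B)^{-1}$. Since $B$ permutes the entries cyclically, we can solve $g(g^B)^{-1}=D'D^{-1}$ one entry at a time. The solution closes up because $\det(D'D^{-1})=1$.
\end{proof}

We now recall the definition of $\cH(K)$, in the conventions of \cite{Ng-survey}. Take variables $a_{ij}$ for $i\ne j$, and let $S_+$ and $S_-$ be the upper and lower triangular matrices with $1$'s on the diagonal and entries $a_{ij}$ off it. Consider the pair $(S,T)=(S_+,\mu S_-)$. Ng's automorphism $\phi_B$ and matrices $\Phi^L_B,\Phi^R_B$ are obtained by the procedure of Section \ref{sec:pairs}, with \eqref{eq:LR} replaced by
\[
 M^L=\begin{pmatrix}-a_{k+1,k}&1\\1&0\end{pmatrix},\qquad
 M^R=\begin{pmatrix}-a_{k,k+1}&1\\1&0\end{pmatrix},
\]
so that $\phi_B(S_\pm)=\Phi^L_BS_\pm\Phi^R_B$. Equation \eqref{eq:equivariance} and Lemma \ref{lem:gauge} hold for these matrices too. The algebra $\cH(K)$ is the quotient of $\Z[\lambda^{\pm1},\mu^{\pm1},U][a_{ij}]$ by the relations
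\begin{equation}\label{eq:Ng}
 \hat A=\Lambda\Phi^L_BA,\qquad A=\hat A\Phi^R_B\Lambda^{-1},\qquad\text{where }\Lambda=\diag(\lambda\mu^w,1,\dotsc,1).
\end{equation}
The definition in \cite{Ng-survey} also includes the relation $A=\Lambda\phi_B(A)\Lambda^{-1}$, which follows by substituting the first equation into the second. The one fact we need from the general theory is invariance.

\begin{thm}[\cite{EENS-kch,EENS-filt,Ng-transverse}, see also \cite{Ng-survey}]\label{thm:invariance}
 Up to isomorphism over $\Z[\lambda^{\pm1},\mu^{\pm1},U]$, the algebra $\cH(K)$ depends only on the transverse isotopy class of $K$. Up to isomorphism over $\Z[\ltop^{\pm1},\mu^{\pm1},U^{\pm1}]$, the algebra $\cH(K)[U^{-1}]$ depends only on the oriented smooth knot type.
 \qed
\end{thm}

\begin{defn}
 The \textbf{augmentation scheme} $\cX$ of $B$ is the affine scheme of tuples $(\lambda,\mu,U,S,T)$, where $\lambda$ and $\mu$ are invertible and $(S,T)$ is a triangular pair with $\mu_1=\dots=\mu_n=\mu$ which solves \eqref{eq:main} for $D=\diag(\lambda,1,\dotsc,1)$.
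\end{defn}

\begin{lemma}
 There is an isomorphism $\cX\cong\Spec\cH(K)$ preserving $\lambda$, $\mu$ and $U$.
\end{lemma}
\begin{proof}
 When all $\mu_i=\mu$, we have $L=hM^L$ and $R=M^Rh^{-1}$, where $h$ is diagonal with $k$th entry $\mu$ and all other entries $1$. By equivariance and induction on the word,
 \[
  P=H\Phi^L_B,\qquad Q=\Phi^R_BH^{-1},
 \]
 where $H$ is a diagonal matrix of powers of $\mu$. Explicitly, appending $\sigma_k$ replaces $H$ by $hH^{\sigma_k}$, and appending $\sigma_k^{-1}$ replaces it by $(h^{-1}H)^{\sigma_k}$. In particular $\det H=\mu^w$. Thus \eqref{eq:main} is \eqref{eq:Ng} with $DH$ in place of $\Lambda$. These have the same determinant, so Lemma \ref{lem:gauge} applies.
\end{proof}

\subsection{Two lemmas}

\begin{lemma}\label{lem:symmetry}
 The ring $\cH(K)[U^{-1}]$ has an automorphism $\iota$ with
 \[
  \iota(\lambda)=\lambda^{-1}U^{-\slk(K)},\qquad\iota(\mu)=U\mu^{-1},\qquad\iota(U)=U.
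 \]
\end{lemma}
\begin{proof}
 We use the presentation \eqref{eq:Ng}. The substitution $a_{ij}\mapsto a_{ji}$ exchanges $S_\pm$ with $S_\mp^t$ and $M^L$ with $(M^R)^t$, and hence it exchanges $\Phi^L_B$ with $(\Phi^R_B)^t$. If we also substitute $\mu\mapsto U\mu^{-1}$, then
 \[
  A\longmapsto-\mu^{-1}\hat A^t,\qquad\hat A\longmapsto-U\mu^{-1}A^t.
 \]
 Consequently, the two equations \eqref{eq:Ng} for $\Lambda$ are the transposes of the two substituted equations for $\Lambda'=U\Lambda^{-1}$, in the opposite order and up to units. Now
 \[
  \det\Lambda'=U^n\lambda^{-1}\mu^{-w}=(\lambda^{-1}U^{n-w})(U\mu^{-1})^w,
 \]
 so Lemma \ref{lem:gauge} returns $\Lambda'$ to the standard form with $\lambda^{-1}U^{n-w}$ in place of $\lambda$. Each step is invertible.
\end{proof}

The next lemma is our source of solutions. Note that it doesn't assume the $\mu_i$ are equal.

\begin{lemma}\label{lem:commuting}
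 Let $(S,T)$ be a triangular pair, let $D$ be an invertible diagonal matrix, and write $\Psi=DP$. Suppose that
 \begin{equation}\label{eq:commuting}
  (I-\Psi)\,TS^{-1}=UI-\Psi
 \end{equation}
 and that $TS^{-1}$ commutes with $\Psi$. Then $\mu_1=\dots=\mu_n$, and both equations \eqref{eq:main} hold.
\end{lemma}
\begin{proof}
 Equation \eqref{eq:commuting} is a rearrangement of $\hat A=\Psi A$. Set $\Psi'=QD^{-1}$. Then $(S',T')=(\Psi S\Psi',\Psi T\Psi')$ is a triangular pair, and
 \[
  T'(S')^{-1}=\Psi\,TS^{-1}\Psi^{-1}=TS^{-1}.
 \]
 Thus $T^{-1}T'=S^{-1}S'$. The left side is lower triangular, while the right side is upper triangular with $1$'s on the diagonal, so both are the identity. The diagonal of $T'=T$ is a cyclic permutation of the diagonal of $T$, which forces the $\mu_i$ to agree. Finally, $A=S'-T'=\Psi A\Psi'=\hat A\Psi'$.
\end{proof}

\section{The abelian branch}\label{ch:abelian}

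\subsection{Abelian augmentations}\label{sec:Burau}

Let $\one$ be the column vector of $1$'s, and write $c=1-\mu$. Consider the pair with
\[
 A_0=c\,\one\one^t.
\]
Here $\mu_i=\mu$, and every entry of $S$ above the diagonal is $c$. The matrices \eqref{eq:LR} become
\begin{equation}\label{eq:Burau}
 L=\begin{pmatrix}1-\mu&\mu\\1&0\end{pmatrix},\qquad R=\begin{pmatrix}1-\mu^{-1}&1\\\mu^{-1}&0\end{pmatrix}.
\end{equation}
Since $L\one=\one$ and $\one^tR=\one^t$, every letter fixes this pair. It follows that $P=P(\mu)$ is the unreduced Burau matrix, and that
\begin{equation}\label{eq:basic}
 P\one=\one,\qquad\one^tQ=\one^t,\qquad PSQ=S,\qquad Q(\mu)^t=P(\mu^{-1}).
\end{equation}
In particular $A_0$ solves \eqref{eq:main} with $\lambda=U=1$. We call the resulting point $p(\mu)\in\cX$ the \textbf{abelian augmentation}. Put
\[
 \pi^t=\one^tS^{-1}=(1,\mu,\dotsc,\mu^{n-1}),\qquad[n]=\pi^t\one=1+\mu+\dots+\mu^{n-1}.
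\]
Then \eqref{eq:basic} gives $\pi^tP=\pi^t$.

Let $\bar P$ be the operator induced by $P$ on the quotient by the span of $\one$, and let $d=\det(I-\bar P)$. Burau's formula \cite[Theorem 3.11]{Birman} says that $d=\pm\mu^m[n]\Delta(\mu)$ for some integer $m$, where $\Delta(\mu)=\Delta(\mu^{-1})$ is the Alexander polynomial of $K$. By \eqref{eq:basic}, $P(\mu^{-1})$ has the same characteristic polynomial as $P(\mu)^{-1}$. Since $\det P=(-\mu)^w$, this gives $d(\mu^{-1})=\pm\mu^{-w}d(\mu)$, which determines $m$:
\begin{equation}\label{eq:Alexander}
 d=\pm\mu^{(w-n+1)/2}\,[n]\,\Delta(\mu).
\end{equation}

\subsection{Smoothness}

\begin{prop}\label{prop:etale}
 Let $\mu_0\in\C^*$ satisfy $\mu_0^n\ne1$ and $\Delta(\mu_0)\ne0$. Then the map $(\mu,U)\colon\cX_\C\to\C^*\times\C$ is \'etale at $p(\mu_0)$.
\end{prop}
\begin{proof}
 By \eqref{eq:Alexander}, the number $1$ is a simple eigenvalue of $P(\mu_0)$. We will show that the map is injective on the Zariski tangent space, and that $\cX_\C$ has dimension at least $2$ at $p(\mu_0)$. The completed local ring is then a quotient of $\C[[\mu-\mu_0,U-1]]$ of dimension $2$, so it is the whole ring.

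 For the first claim, take a tangent vector which fixes $\mu$ and $U$. It is a solution $A=A_0+\epsilon X$ over $\C[\epsilon]/\epsilon^2$, where $X$ has zero diagonal. Since $A_0=c\one\one^t$, linearizing $\hat A=DPA$ gives
 \[
  (I-P)X=v\one^t
 \]
 for some vector $v$. Thus $X$ maps the kernel of $\one^t$ into $\ker(I-P)$, which is the span of $\one$. This means $X=\beta\one^t-\one\gamma^t$ for vectors $\beta$ and $\gamma$, and the vanishing of the diagonal gives $\gamma=\beta$. In other words $A=gA_0g^{-1}$, where $g=I+\epsilon c^{-1}\diag(\beta)$. By \eqref{eq:equivariance}, $A_0$ then solves \eqref{eq:main} for the diagonal matrix $g^{-1}Dg^B$, and the first equation forces this matrix to be the identity. Taking determinants gives $\lambda=1$. Hence $D=I$ and $g^B=g$, so $g$ is a scalar and $X=0$.

 For the second claim, let $(S,T,\lambda,U)$ vary near $p(\mu_0)$ with the $\mu_i$ \emph{independent}, and set $\Psi=DP$. This matrix has a unique eigenvalue $\psi$ near $1$, with spectral projection $\Pi$. Let $G$ be the operator which vanishes on the image of $\Pi$ and inverts $I-\Psi$ on its kernel. All of these depend holomorphically on the variables. Introduce one more variable $\kappa$, and let $Z$ be the analytic set defined by
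 \begin{equation}\label{eq:Z}
  TS^{-1}=\kappa\Pi+(UI-\Psi)G,\qquad U-\psi=\kappa(1-\psi).
 \end{equation}
 At $p(\mu_0)$ we have $\Pi=\one\pi^t/[n]$ and
 \[
  TS^{-1}=I-c\,\one\pi^t=\mu_0^n\Pi+(I-\Pi),
 \]
 so $Z$ contains the point $(p(\mu_0),\mu_0^n)$. There are $n^2+1$ equations in $n^2+3$ variables, so $Z$ has dimension at least $2$ there.

 At any point of $Z$, the matrix $TS^{-1}$ commutes with $\Psi$, and
 \[
  (I-\Psi)TS^{-1}=\kappa(1-\psi)\Pi+(UI-\Psi)(I-\Pi)=UI-\Psi.
 \]
 By Lemma \ref{lem:commuting}, forgetting $\kappa$ maps $Z$ into $\cX(\C)$. This map is an embedding, because $\kappa=\tr(\Pi TS^{-1})$. The claim follows.
\end{proof}

\subsection{The slope}

By Proposition \ref{prop:etale}, near a general abelian augmentation $\lambda$ is a function of $\mu$ and $U$. Its derivative isn't needed for Theorem \ref{thm:main}, but it makes the role of the self-linking number explicit.

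\begin{prop}[compare \cite{AENV,DE}]\label{prop:slope}
 Along the abelian augmentations,
 \[
  \frac{\partial\lambda}{\partial U}=\frac{\mu\Delta'(\mu)}{\Delta(\mu)}+\frac1{1-\mu}-\frac{\slk(K)+1}2.
 \]
\end{prop}

For the rest of this section $S$, $P$, $Q$, $\Pi$ and $G$ are evaluated at $p(\mu)$, and a dot denotes $\mu\frac d{d\mu}$. Let $N=\diag(0,1,\dotsc,n-1)$, so that
\begin{equation}\label{eq:N}
 \pi^tN=\dot\pi^t,\qquad S\one+cN\one=\bigl(1+c(n-1)\bigr)\one.
\end{equation}
Define
\[
 \Theta=P^{-1}\dot P+P^{-1}NP-N.
\]
Differentiating $\pi^tP=\pi^t$ and $P\one=\one$, and using \eqref{eq:basic} and \eqref{eq:N}, we find
\begin{equation}\label{eq:Theta}
 \pi^t\Theta=0,\qquad\Theta\one=(P^{-1}-I)N\one,\qquad cS^{-1}\Theta\one=(I-Q)\one.
\end{equation}
Given $X$ with zero diagonal, let $\delta P$ and $\delta Q$ be the derivatives of $P$ and $Q$ in the direction $A_0+\epsilon X$, and write
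\[
 Y=XS^{-1},\qquad\ell=\delta P\,\one,\qquad r^t=\one^t\delta Q.
\]

\begin{lemma}\label{lem:cocycle}
 For any braid word and any such $X$, we have $r^t\one=\tr(\Theta Y)$.
\end{lemma}
\begin{proof}
 For the letter $\sigma_k$, equation \eqref{eq:LR} gives $r^t\one=-X_{k,k+1}/\mu$. On the other hand, \eqref{eq:Burau} gives
 \[
  \Theta=(e_k-\mu^{-1}e_{k+1})e_k^t=\mu^{-1}S(e_k-e_{k+1})e_k^t,
 \]
 so $\tr(\Theta Y)=\mu^{-1}e_k^tX(e_k-e_{k+1})=-X_{k,k+1}/\mu$ as well.

 Now consider a concatenation $B_1B_2$, and use subscripts for the data of the two factors. The word $B_1$ carries $X$ to $P_1XQ_1+c\,\ell_1\one^t+c\,\one r_1^t$, and hence it carries $Y$ to
 \[
  Y_1=P_1YP_1^{-1}+c\,\ell_1\pi^t+c\,\one r_1^tS^{-1}.
 \]
 We have $r^t=r_1^tQ_2+r_2^t$ and $\Theta=\Theta_1+P_1^{-1}\Theta_2P_1$. Together with \eqref{eq:Theta}, these give
 \begin{align*}
  r^t\one&=r_1^t\one+r_2^t\one-r_1^t(I-Q_2)\one,\\
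  \tr(\Theta Y)&=\tr(\Theta_1Y)+\tr(\Theta_2Y_1)-r_1^t(I-Q_2)\one.
 \end{align*}
 Thus the difference $r^t\one-\tr(\Theta Y)$ is additive under concatenation. It vanishes for $\sigma_k$, and it vanishes for $\sigma_k^{-1}\sigma_k$ because there $P$ and $Q$ are identically $I$. It therefore vanishes for $\sigma_k^{-1}$, and so for every word.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:slope}]
 Take the tangent vector with $\delta\mu=0$ and $\delta U=1$, and write $f=\delta\lambda$ and $X=\delta A$. Linearizing $A=\hat AQD^{-1}$ and multiplying on the right by $S^{-1}$ gives
 \begin{equation}\label{eq:linearized}
  (Y+I)P^{-1}=Y+\one\eta^t,\qquad\text{where }\eta^t=c(fe_1-r)^tS^{-1}.
 \end{equation}
 Applying this to $\one$ shows $\eta^t\one=1$. Evaluating $\eta^tS\one$ with \eqref{eq:N}, we get
 \begin{equation}\label{eq:f}
  f=r^t\one+\frac1c+n-1-\eta^tN\one.
 \end{equation}

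 It remains to compute $r^t\one$. Equation \eqref{eq:linearized} says $Y(I-P)=\one\eta^tP-I$, so that $Y(I-\Pi)=(\one\eta^tP-I)G$. Since $\Pi\Theta=0$, Lemma \ref{lem:cocycle} gives
 \[
  r^t\one=\eta^tPG\,\Theta\one-\tr(\Theta G).
 \]
 By \eqref{eq:Theta}, the first term is
 \[
  \eta^t(I-\Pi)N\one=\eta^tN\one-\mu\tfrac d{d\mu}\log[n].
 \]
 For the second, $G$ commutes with $P$ and satisfies $GP^{-1}=G+P^{-1}-\Pi$, while $\dot P\Pi=0$. Hence
 \[
  \tr(\Theta G)=\tr(\dot PGP^{-1})=\tr(\dot PG)+\tr(\dot PP^{-1})=-\frac{\dot d}d+w.
 \]
 Substituting into \eqref{eq:f}, we obtain
 \[
  f=\mu\frac d{d\mu}\log\frac d{[n]}+\frac1c-(w-n+1),
 \]
 and \eqref{eq:Alexander} completes the proof.
\end{proof}

\begin{eg}\label{eg:trefoil}
 Let $B=\sigma_1^3$, so that $\slk(K)=1$. Write $x=A_{12}$, $y=A_{21}$ and $e=xy+\mu c$. The first column of $PA$ is $(y(e+\mu),e)^t$, and its lower right entry is $x(e+\mu)$. At a field-valued point of $\cX$ with $\mu\ne U$, the first equation of \eqref{eq:main} therefore gives $y=e$ and $x=\lambda y$, so that
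 \begin{equation}\label{eq:trefoil}
  y=\lambda y^2+\mu(1-\mu),\qquad U-\mu=\lambda y(y+\mu).
 \end{equation}
 Differentiating at $\lambda=U=1$ and $y=1-\mu$ gives
 \[
  \frac{\partial\lambda}{\partial U}=\frac{2\mu-1}{(1-\mu)(\mu^2-\mu+1)}=\frac{\mu^2-1}{\mu^2-\mu+1}+\frac1{1-\mu}-1,
 \]
 in agreement with Proposition \ref{prop:slope}.
\end{eg}

\section{The self-linking number}\label{ch:sl}

\subsection{Recovering the self-linking number}

If $f$ is the slope in Proposition \ref{prop:slope}, then $f(\mu)+f(\mu^{-1})=-\slk(K)$. This isn't yet a proof of Theorem \ref{thm:main}, because there may be other augmentations with $\lambda=U=1$, and an abstract isomorphism need not preserve the abelian one. We get around this by averaging.

Let $\D=\Q(\mu)[U]/(U-1)^2$, and let
\[
 \cX_1=\Spec\Bigl(\cH(K)/(U-1)\otimes_{\Z[\mu^{\pm1}]}\Q(\mu)\Bigr),
\]
which is a scheme of finite type over $\Q(\mu)$.

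\begin{defn}
 A \textbf{simple augmentation} is a homomorphism of $\Z[\mu^{\pm1},U]$-algebras $\varepsilon\colon\cH(K)\to\D$ with the following properties.
 \begin{enumerate}
  \item The reduction of $\varepsilon$ modulo $U-1$ is a point of $\cX_1$ whose Zariski tangent space is zero.
  \item $\varepsilon(\lambda)=1+f_\varepsilon(\mu)(U-1)$ for some $f_\varepsilon\in\Q(\mu)$, which we call the \textbf{slope} of $\varepsilon$.
 \end{enumerate}
\end{defn}

Simple augmentations and their slopes depend only on the $\Z[\lambda^{\pm1},\mu^{\pm1},U]$-algebra $\cH(K)/(U-1)^2$. Thus Theorem \ref{thm:main} follows from

\begin{thm}\label{thm:formula}
 For every transverse knot $K$, the set of simple augmentations is finite and nonempty. If $\bar f$ is the average of their slopes, then
 \[
  \slk(K)=-\bar f(\mu)-\bar f(\mu^{-1}).
 \]
\end{thm}
\begin{proof}
 A rational point of $\cX_1$ with zero tangent space is isolated, so there are only finitely many. Two lifts of such a point to $\D$ differ by a tangent vector, so each has at most one lift. This proves finiteness.

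 Next, apply Proposition \ref{prop:etale} with $\mu_0$ transcendental. Being \'etale can be checked after a field extension, so the map $(\mu,U)$ on $\cX_\Q$ is \'etale at the $\Q(\mu)$-valued point $p(\mu)$. Hence this point has zero tangent space in $\cX_1$, and it lifts to $\D$. The lift is a simple augmentation.

 Finally, $U$ is invertible in $\D$, so every $\varepsilon$ extends to $\cH(K)[U^{-1}]$. Let $j$ be the involution of $\D$ which fixes $U$ and sends $\mu$ to $U\mu^{-1}$, and let $\iota$ be the automorphism of Lemma \ref{lem:symmetry}. Then $\varepsilon^*=j\circ\varepsilon\circ\iota$ is again linear over $\Z[\mu^{\pm1},U]$. Modulo $U-1$, the map $\iota$ induces an automorphism of $\cX_1$ covering $\mu\mapsto\mu^{-1}$, so it preserves the condition on tangent spaces. Moreover,
 \[
  \varepsilon^*(\lambda)=U^{-\slk(K)}\bigl(1+f_\varepsilon(\mu^{-1})(U-1)\bigr)^{-1}.
 \]
 Thus $\varepsilon\mapsto\varepsilon^*$ permutes the simple augmentations, and
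 \[
  f_{\varepsilon^*}(\mu)=-\slk(K)-f_\varepsilon(\mu^{-1}).
 \]
 Averaging over $\varepsilon$ gives the formula.
\end{proof}

\subsection{A branch at infinity}

For Theorem \ref{thm:bound-intro} we use a second family of augmentations, which lives near $\lambda=\infty$ and $\mu=1$. This is where it matters that no negative power of $U$ appears in the transverse theory.

\begin{prop}\label{prop:infinity}
 Set $\lambda=\zeta^{-n}$. The scheme $\cX$ has a point over $\Q(U)((\zeta))$ which is isolated in its fiber over $(\lambda,U)$, and at which
 \[
  \mu=1+\sum_{k\ge1}h_k(U)\lambda^{-k}.
 \]
 Here each $h_k\in\Z[U]$ is nonzero and has degree at most $nk$.
\end{prop}
\begin{proof}
 By Lemma \ref{lem:gauge}, we may take $D=\zeta^{-1}I$. Again we let the $\mu_i=1-A_{ii}$ be independent. The first equation of \eqref{eq:main} reads
 \begin{equation}\label{eq:fixed point}
  A=P(A)^{-1}\bigl(U\zeta\,S-\zeta\,T\bigr).
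 \end{equation}
 The right side is a $\zeta$-adic contraction on matrices with entries in $\zeta\,\C[U][[\zeta]]$, so it has a unique fixed point there. Iterating from $A=0$ shows that the entries of the fixed point lie in $\Z[[\zeta,U\zeta]]$. In other words, the coefficient of $\zeta^m$ is an integer polynomial in $U$ of degree at most $m$.

 The matrix $I-\Psi=-\zeta^{-1}P(I-\zeta P^{-1})$ is invertible over $\Q(U)((\zeta))$, and \eqref{eq:fixed point} is equivalent to
 \begin{equation}\label{eq:monodromy}
  TS^{-1}=(I-\Psi)^{-1}(UI-\Psi)=(I-\zeta P^{-1})^{-1}(I-U\zeta P^{-1}).
 \end{equation}
 This commutes with $\Psi$, so by Lemma \ref{lem:commuting} the $\mu_i$ have a common value $\mu$, and we obtain a point of $\cX$. A tangent vector $X$ to its fiber satisfies the linearization of \eqref{eq:fixed point}. This has the form $X=\zeta\mathcal L(X)$, where the linear map $\mathcal L$ has coefficients in $\Z[U][[\zeta]]$. Hence $X=0$, and the point is isolated.

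 If $\omega^n=1$, then $A(\omega\zeta)$ solves \eqref{eq:main} for $\omega^{-1}D$, which has the same determinant as $D$. By Lemma \ref{lem:gauge} and uniqueness of the fixed point, $A(\omega\zeta)$ is conjugate to $A(\zeta)$ by a constant diagonal matrix. Therefore $\mu$ is a series in $\zeta^n=\lambda^{-1}$, and its coefficients $h_k$ satisfy the degree bound.

 To see that they are nonzero, take determinants in \eqref{eq:monodromy} to get
 \[
  n\log\mu=\sum_{m\ge1}\frac{1-U^m}m\,\zeta^m\tr(P^{-m}).
 \]
 At $U=1$ the fixed point is $A=0$, where $\mu=1$ and $P$ is the matrix of an $n$-cycle. Differentiating there gives $\partial\mu/\partial U=-\sum_{k\ge1}\zeta^{nk}$. Thus $h_k'(1)=-1$ for every $k$.
\end{proof}

\subsection{The bound}

Let $\E$ be an algebraic closure of $\Q(U)((\ltop^{-1}))$, and consider the scheme
\[
 \cX_\infty=\Spec\Bigl(\cH(K)[U^{-1}]\otimes_{\Z[\ltop^{\pm1},U^{\pm1}]}\E\Bigr).
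\]

\begin{defn}
 Let $\cS(K)$ be the set of values of $\mu$ at isolated points of $\cX_\infty$ which have the form
 \[
  s=1+\sum_{k\ge1}f_k(U)\ltop^{-k},\qquad0\ne f_k\in\Z[U^{\pm1}].
 \]
 For $s\in\cS(K)$, define its \textbf{lower and upper degrees} by
 \[
  m_-(s)=\inf_k\frac{\ord_Uf_k}k\in[-\infty,\infty),\qquad m_+(s)=\sup_k\frac{\deg_Uf_k}k\in(-\infty,\infty].
 \]
\end{defn}

Since $\cX_\infty$ has finite type, $\cS(K)$ is finite. By Theorem \ref{thm:invariance}, it depends only on the oriented smooth knot type.

\begin{thm}\label{thm:bound}
 For every braid with $n$ strands and writhe $w$ whose closure is smoothly isotopic to $K$, there is some $s\in\cS(K)$ with
 \[
  w-n+1\le2m_-(s)\le2m_+(s)\le w+n+1.
 \]
 In particular $\cS(K)$ is nonempty, and the maximal self-linking number and the braid index satisfy
 \[
  \overline{\slk}(K)\le2\max_{s\in\cS(K)}m_-(s)-1,\qquad b(K)\ge\min_{s\in\cS(K)}\bigl(m_+(s)-m_-(s)\bigr).
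 \]
\end{thm}
\begin{proof}
 We may compute $\cS(K)$ using the given braid. By \eqref{eq:shear}, the fields $\Q(U)((\lambda^{-1}))$ and $\Q(U)((\ltop^{-1}))$ coincide, and $\Q(U)((\zeta))$ is a finite extension of them. Embedding it in $\E$, Proposition \ref{prop:infinity} provides an isolated point of $\cX_\infty$. The value of $\mu$ there is an element of $\cS(K)$ with
 \[
  f_k=U^{k(w-n+1)/2}\,h_k.
 \]
 The inequalities now follow from $0\le\ord_Uh_k\le\deg_Uh_k\le nk$.
\end{proof}

\begin{eg}
 For the unknot, the empty word on one strand gives $U-\mu=\ltop(1-\mu)$. Thus $\cS$ has a single element, with $f_k=1-U$ for all $k$, and we conclude that $\overline{\slk}\le-1$.

 For the right-handed trefoil, consider a solution of \eqref{eq:trefoil} over $\E$ with $\mu=1+O(\lambda^{-1})$. The first equation forces $y=O(\lambda^{-1})$, and the second then shows that $\lambda y$ has leading term $U-1$. Returning to the first, $\lambda(\mu-1)$ has leading term $(1-U)(2-U)$. Since $\ltop=\lambda U$, every element of $\cS$ has
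 \[
  f_1=U(1-U)(2-U).
 \]
 Hence every braid representing this knot has $w-n\le1$ and $w+n\ge5$. This gives the sharp bounds $\overline{\slk}\le1$ for the right-handed trefoil and, after taking mirror images, $\overline{\slk}\le-5$ for the left-handed one.
\end{eg}

\begin{thebibliography}{99}

\bibitem{AENV} M. Aganagic, T. Ekholm, L. Ng and C. Vafa, \emph{Topological strings, D-model, and knot contact homology}, Adv. Theor. Math. Phys. \textbf{18} (2014), 827--956.

\bibitem{AV} M. Aganagic and C. Vafa, \emph{Large $N$ duality, mirror symmetry, and a Q-deformed A-polynomial for knots}, arXiv:1204.4709.

\bibitem{Bennequin} D. Bennequin, \emph{Entrelacements et \'equations de Pfaff}, Ast\'erisque \textbf{107--108} (1983), 87--161.

\bibitem{Birman} J. Birman, \emph{Braids, links, and mapping class groups}, Ann. of Math. Studies \textbf{82}, Princeton University Press, 1974.

\bibitem{DE} L. Diogo and T. Ekholm, \emph{Augmentations, annuli, and Alexander polynomials}, arXiv:2005.09733.

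\bibitem{EENS-kch} T. Ekholm, J. Etnyre, L. Ng and M. Sullivan, \emph{Knot contact homology}, Geom. Topol. \textbf{17} (2013), 975--1112.

\bibitem{EENS-filt} T. Ekholm, J. Etnyre, L. Ng and M. Sullivan, \emph{Filtrations on the knot contact homology of transverse knots}, Math. Ann. \textbf{355} (2013), 1561--1591.

\bibitem{FW} J. Franks and R. Williams, \emph{Braids and the Jones polynomial}, Trans. Amer. Math. Soc. \textbf{303} (1987), 97--108.

\bibitem{Morton} H. Morton, \emph{Seifert circles and knot polynomials}, Math. Proc. Cambridge Philos. Soc. \textbf{99} (1986), 107--109.

\bibitem{Ng-framed} L. Ng, \emph{Framed knot contact homology}, Duke Math. J. \textbf{141} (2008), 365--406.

\bibitem{Ng-transverse} L. Ng, \emph{Combinatorial knot contact homology and transverse knots}, Adv. Math. \textbf{227} (2011), 2189--2219.

\bibitem{Ng-survey} L. Ng, \emph{A topological introduction to knot contact homology}, in: Contact and symplectic topology, Bolyai Soc. Math. Stud. \textbf{26}, Springer, 2014, 485--530.

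\end{thebibliography}

\end{document}
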